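\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\newcommand{\Kos}{\mathcal K}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Wronskian embeddings of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using commutative $2$-cocycles, we give an effective criterion for a finite-dimensional Lie
algebra of characteristic zero to embed into a differential algebra with the Wronskian bracket.
In any dimension, such an embedding exists if the algebra satisfies the identities of $W_1$ and
its commutant has trivial center. Neither embeddability into differential algebras, nor into
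anti-pre-Lie algebras, can be expressed by quasi-identities in a bounded number of variables.
\end{abstract}

\maketitle

\section*{Introduction}

A Lie algebra is called \textit{Wronskian special}, or just \textit{special}, if it can be
embedded into a commutative associative algebra with a derivation $a \mapsto a'$, considered
with the bracket
\begin{equation}\label{bracket}
[a,b] = ab' - a'b .
\end{equation}
The problem of recognizing special algebras has two sources. First, (\ref{bracket}) is the
bracket of vector fields on a line, and the question whether a Lie algebra embeds into the
corresponding universal envelope goes back to Lawvere \cite{lawvere}. Second, a Lie algebra is
special if and only if it embeds into the commutator algebra of a Novikov algebra
(\cite{bcz}, see \cite[Proposition 2.4]{dms}).

Special algebras satisfy all identities of the algebra $W_1$ of polynomial vector fields on
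the line, and in particular the standard identity of degree $5$. Conversely, the latter identity
implies speciality for simple algebras (Razmyslov \cite{razmyslov}) and for semiprime ones
(Pogudin and Razmyslov \cite{pr}). The universal envelope was studied by Poinsot
\cite{poinsot1, poinsot2}. Tulenbaev, Umirbaev and Zhelyabin noted that the class of special
algebras had not been described, and conjectured that it is the whole variety generated by $W_1$
(\cite[Conjecture 2]{tuz}). Recently Dotsenko, Mashurov and Sartayev refuted this by a
$2$-generated example (\cite[Theorem 2.5]{dms}).

So identities do not solve the problem. How, then, can one tell whether a given Lie algebra is
special? Even for an algebra given by a finite multiplication table, this is a question of
membership in a differential ideal, in general non-radical, and no general algorithm for such
questions is available (cf.\ \cite{umirbaev}). Here we answer it for all finite-dimensional
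algebras. For algebras of arbitrary dimension we obtain not a criterion, but a bound on how
far the conjecture can fail.

The main idea is taken from Dzhumadil'daev and Zusmanovich \cite{dz}. They showed that
commutative $2$-cocycles, and the related antiderivations, single out the algebras of vector
fields on a line among simple Lie algebras. The link is that the product $ab$ is a commutative
$2$-cocycle for the bracket (\ref{bracket}). We read this backwards: starting from a Lie algebra
$L$, we take the universal commutative $2$-cocycle as a product. This gives a quadratic
commutative algebra, which turns out to control the differential envelope of $L$.

The quadratic algebra is introduced in \S \ref{quadratic}. In \S \ref{findim} we prove that
a finite-dimensional $L$ is special if and only if no contradiction appears in degrees up to
$r+4$, where $r$ is the Castelnuovo--Mumford regularity of that algebra. In particular,
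speciality is decidable. In \S \ref{arbitrary} we show that for any $L$ satisfying the
identities of $W_1$, the obstruction to speciality lies in the upper central series of $[L,L]$.
Thus the conjecture of \cite{tuz} is true whenever $[L,L]$ has trivial center. In
\S \ref{anti} antiderivations are used to show that triviality of the center of $L$ itself is not
enough, already in dimension $7$, and that no conditions in a bounded number of variables
characterize special algebras. The same is proved for embeddings into anti-pre-Lie algebras,
in connection with a question raised in \cite{bdlw}.

\section*{Notation and conventions}

The ground field $K$ has characteristic zero. $W_1$ is the polynomial algebra $K[s]$, $s' = 1$,
with the bracket (\ref{bracket}), and $\var(W_1)$ is the variety generated by it. Every special
algebra belongs to $\var(W_1)$ (see \cite[\S 2]{pr}).

Let $L$ be a Lie algebra. A \textit{commutative $2$-cocycle} on $L$ is a symmetric bilinear form
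$\varphi$ with $\varphi([a,b],c) + \varphi([b,c],a) + \varphi([c,a],b) = 0$. An
\textit{antiderivation} of $L$ is a linear map $D$ from $L$ to an $L$-module such that
$D([a,b]) = b \bullet D(a) - a \bullet D(b)$.

By $P$ we denote the symmetric algebra of $L$, and by $R$ the free commutative differential
algebra on the vector space $L$. Thus $R$ is the polynomial algebra in the elements $x^{(j)}$,
where $x$ runs over a basis of $L$ and $j \ge 0$, and $P \subset R$. The factors with $j \ge 1$
are called \textit{differentiated}. A monomial $x_1^{(j_1)} \cdots x_n^{(j_n)}$ has
\textit{degree} $n$, \textit{order} $\ell = j_1 + \dots + j_n$, and \textit{weight} $n - \ell$.
The word \textit{homogeneous} refers to the weight. The \textit{leading part} of a homogeneous
element is its component of the highest degree, or, equivalently, of the highest order.
$R^+_{\le n}$ is the span of monomials of positive weight and degree at most $n$.

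For $a,b \in L$, put
$$
W(a,b) = ab' - a'b, \qquad g(a,b) = W(a,b) - [a,b] ,
$$
where $[a,b] \in L$ has degree $1$. Let $I$ be the differential ideal of $R$ generated by all
$g(a,b)$. These elements have weight $1$, so $I$ is homogeneous. The algebra $R/I$ is the
\textit{Wronskian envelope} of $L$, and $L$ is special if and only if the ideal
$$
E(L) = L \cap I
$$
vanishes. Any homomorphism $L \to \widetilde L$ maps $E(L)$ to $E(\widetilde L)$. Abelian
algebras are special (take the zero derivation), so $E(L) \subseteq [L,L]$.

\section{A quadratic algebra attached to commutative $2$-cocycles}\label{quadratic}

\begin{definition}
Let $(B)$ be the ideal of $P$ generated by the span $B$ of the quadrics
$$
\omega(a,b,c) = [a,b]\,c + [b,c]\,a + [c,a]\,b, \qquad a,b,c \in L .
$$
The graded algebra $P/(B)$ is denoted by $C = C(L)$.
\end{definition}

Thus $C_1 = L$, and $C_2^*$ is the space of commutative $2$-cocycles on $L$. The computation in
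\cite[Lemma 2.4]{dz} amounts to the equality
\begin{equation}\label{omega}
a\,g(b,c) + b\,g(c,a) + c\,g(a,b) = -\,\omega(a,b,c) ,
\end{equation}
so $B \subset I$.

Let $C[t] = C[t_1, t_2, \dots]$, where $t_j$ has degree $0$ and order $j$, and put $t_0 = 1$.
Consider the algebra homomorphism
$$
\pi: R \to C[t], \qquad x^{(j)} \mapsto x t_j .
$$
It preserves degree and order. Its kernel is denoted by $J$. The elements of positive weight
of the form
$$
p\, g(a,b)^{(i)}, \qquad p\,\omega, \qquad x_1' \cdots x_m'\, \omega' ,
$$
where $p$ is a monomial, $\omega \in B$, $x_1, \dots, x_m \in L$ and $i,m \ge 0$, will be called
\textit{standard}. All of them lie in $I$.

\begin{lemma}\label{span}
In positive weights, $\pi$ is surjective, and $J$ is spanned by the leading parts of standard
elements.
\end{lemma}

\begin{proof}
Define $\pi_0: R \to P[t]$ by the same formula as $\pi$. A monomial of $P[t]$ of degree $n$ and
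positive weight has fewer than $n$ factors $t_j$, so it lies in the image of $\pi_0$. The kernel
of $\pi_0$ is generated by the minors
$\Delta_{ij}(a,b) = a^{(i)}b^{(j)} - a^{(j)}b^{(i)}$. It contains the differential ideal
$\mathcal W$ generated by all $W(a,b) = \Delta_{01}(a,b)$. Let us show that in positive weights
these two ideals coincide.

If $p\Delta_{ij}$ has positive weight, then the monomial $p$ has at least $i+j-1$
undifferentiated factors. So it is enough to prove that
$L^{k-1}\Delta_{ij}(a,b) \subseteq \mathcal W$ for $i+j = k$. This is clear for $k=1$. Suppose it
is true up to $k$. For $i,j \ge 1$, $i+j = k+1$, it follows from
$$
c\,\Delta_{ij}(a,b) =
b^{(j)}\Delta_{0i}(c,a) + c^{(i)}\Delta_{0j}(a,b) + a^{(j)}\Delta_{0i}(b,c) .
$$
The remaining case follows from
$$
cm\,\Delta_{0,k+1} = c\,(m\Delta_{0k})' - cm'\Delta_{0k} - cm\,\Delta_{1k},
\qquad c \in L, \ m \in L^{k-1} .
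$$

It remains to lift the elements $\omega m u \in P[t]$ of degree $n$ and positive weight, where
$\omega \in B$, $m$ is a monomial of $P$ of degree $n-2$, and $u$ is a monomial in the $t_j$.
If $u$ has at most $n-2$ factors, then $\omega m u = \pi_0(p\,\omega)$ for a monomial $p$.
Otherwise $u = t_1^{n-1}$, and $2\omega m u = \pi_0(x_1' \cdots x_{n-2}'\,\omega')$, where
$m = x_1 \cdots x_{n-2}$.
\end{proof}

\begin{lemma}\label{local}
Let $\bar f$ be the leading part of a homogeneous element $f \in I$. Then for any $x \in L$,
the element $\pi(\bar f)$ is annihilated by a power of $x$.
\end{lemma}

\begin{proof}
As $B$ is an $L$-submodule of $P$, the derivation $\ad x$ acts on the graded localization
$C_x = C[x^{-1}]$. Define a derivation $\partial$ of $C_x[t]$ by
$$
\partial c = x^{-1} (\ad x)(c) + n t_1 c \quad (c \in C_x \text{ of degree } n),
\qquad \partial t_j = t_{j+1} - t_1 t_j .
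$$
For $a,b \in L$, the relation $\omega(x,a,b) = 0$ gives
$$
a\,\partial b - b\,\partial a = x^{-1}\big(a[x,b] - b[x,a]\big) = [a,b] .
$$
Hence the differential homomorphism $R \to C_x[t]$ extending the natural map $L \to C_x$
vanishes on $I$. It sends $a^{(j)}$ to $a t_j$ plus terms of smaller order. So, if $\bar f$ has
order $\ell$, the component of order $\ell$ in the image of $f$ is the image of $\pi(\bar f)$
in $C_x[t]$. The latter is therefore zero.
\end{proof}

This is the usual straightening of a nonvanishing vector field. A similar derivation was used
by Zagier \cite{zagier} for Rankin--Cohen algebras with an invertible element.

Let now $L$ be finite-dimensional, and let $\Kos = \wedge(L) \otimes P$ be the Koszul complex,
in which $\wedge^i(L)$ has degree $i$. The \textit{regularity} $r = r(L)$ of $C$ is the least
number such that, for every $i$,
\begin{equation}\label{reg}
H_i(\Kos \otimes_P C) \text{ vanishes in degrees } > r+i .
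\end{equation}
It is finite, and can be read off a minimal free resolution of $C$ over $P$. We need the following
standard consequence of (\ref{reg}): an element of $C_n$, $n>r$, which is annihilated by a power
of every $x \in L$, is zero (\cite[Theorem 4.3]{eisenbud}). Together with the two lemmata, it
gives a substitute for the Poincar\'e--Birkhoff--Witt theorem.

\begin{proposition}\label{pbw}
Let $L$ be finite-dimensional, and let $f \in I$ be homogeneous, of positive weight and of
degree $n > r$. Then the leading part of $f$ lies in $J$, and $f$ is a linear combination of
standard elements of degree $n$, plus an element of smaller degree.
\end{proposition}

\section{Finite-dimensional Lie algebras}\label{findim}

In this section $L$ is finite-dimensional. Proposition \ref{pbw} alone does not determine
$E(L)$: relations of arbitrarily high degree might cancel each other and leave new relations
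of degree at most $r$. We will show that from some point on this does not happen.

\begin{definition}
Let $n \ge 2$. A homogeneous subspace $V \subseteq R^+_{\le n}$ is \textit{$n$-closed} if it
contains all $g(a,b)$, and, together with a homogeneous element $f$, contains those of the
elements
\begin{equation}\label{ops}
f', \qquad x^{(j)}f, \qquad xf' \qquad\quad (x \in L, \ j \ge 0)
\end{equation}
which lie in $R^+_{\le n}$. The smallest $n$-closed subspace is denoted by $V_n$.
\end{definition}

The space $R^+_{\le n}$ is finite-dimensional, so $V_n$ is found by linear algebra. We have
$V_n \subseteq V_{n+1} \subset I$, and $B \subset V_3$ by (\ref{omega}).

\begin{lemma}\label{closed}
If $f \in V_n$ is homogeneous, $p$ is a monomial, and $pf^{(i)} \in R^+_{\le n}$, then
$pf^{(i)} \in V_n$. In particular, every element of $I$ of positive weight lies in some $V_n$.
\end{lemma}

\begin{proof}
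Use induction on $i$. Removing a differentiated factor does not decrease the weight, so such
factors may be multiplied in last, and we may assume $p \in P$. The cases $i=0$ and $p=1$ are
clear. Otherwise write $p = xq$, $x \in L$. Then
$pf^{(i)} = x(qf^{(i-1)})' - xq'f^{(i-1)}$, and both $qf^{(i-1)}$ and $xq'f^{(i-1)}$ have the same
weight as $pf^{(i)}$.
\end{proof}

Let $X \subset R$ be the span of all $x^{(j)}$ with $j \ge 1$. For an $R$-module $M$, consider the
Koszul complex $\wedge(X) \otimes M$ with the differential $d$. For $M = J$, $R$, $C[t]$, it is
graded by the total degree and the total order. Every monomial of an element
$w = W(a,b)^{(j-1)}$, $j \ge 1$, has a differentiated factor. Moving one such factor of each
monomial to the left of the tensor sign, we get an element $\widehat w \in X \otimes R$ with
$d\widehat w = w$.

\begin{lemma}\label{syz}
In positive weights and in degrees $> r+4$, the cycles in $X \otimes J$ are spanned by
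$d(\wedge^2(X) \otimes J)$ and by the elements
\begin{equation}\label{trivial}
m\,(w_1 \widehat w_2 - w_2 \widehat w_1) ,
\end{equation}
where $m \in P$, and $w_1$, $w_2$ are of the form $W(a,b)^{(j-1)}$.
\end{lemma}

\begin{proof}
The weights in $X$ are nonpositive, so by Lemma \ref{span} the sequence
$$
0 \to \wedge(X) \otimes J \to \wedge(X) \otimes R \to \wedge(X) \otimes C[t] \to 0
$$
is exact in positive weights. The middle complex has no first homology, and (\ref{trivial})
is equal to $d(m \widehat w_1 \widehat w_2)$. Thus it suffices to prove that in degrees $> r+4$
the space $H_2(\wedge(X) \otimes C[t])$ is spanned by the images of the elements
$m \widehat w_1 \widehat w_2$.

Counting $x^{(j)} \in X$ as $t_j$, we split $\wedge(X) \otimes C[t]$ into subcomplexes $Y_u$
indexed by monomials $u = \prod t_j^{u_j}$. Put $|u| = \sum u_j$. If $\Kos^{\le e}$ denotes the
subcomplex of $\Kos$ in homological degrees $\le e$, then
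$$
Y_u \simeq C \otimes_P \Kos^{\le u_1} \otimes_P \Kos^{\le u_2} \otimes_P \cdots .
$$
In particular, $H_2(Y_u) = 0$ for $|u| < 2$.

\smallskip
\textit{Step 1. If $i < |u|$, then $H_i(Y_u)$ vanishes in degrees $> r+2i$.}
Use induction on the number of nonzero $u_j$. Write $Y_u = Y \otimes_P \Kos^{\le e}$, where
$e \ge 1$ and $Y = Y_v$, $|v| = |u| - e$. There is an exact sequence
$$
H_{i+1}\big(Y \otimes_P (\Kos/\Kos^{\le e})\big) \to H_i(Y_u) \to H_i(Y \otimes_P \Kos) .
$$
The $p$th term of $Y$ is a sum of copies of $C$ with the degree shifted by $p$. By (\ref{reg}),
the right-hand space lives in degrees $\le r+i$. The left-hand space has a filtration by
subquotients of $H_p(Y) \otimes \wedge^q(L)$ with $p+q = i+1$ and $q > e$. Here
$p \le i-e < |v|$. If $|v| = 0$, there are no such terms. Otherwise, by induction, they live in
degrees $\le r+2p+q \le r+2i$.

\smallskip
\textit{Step 2. If $|u| = 2$, then in degrees $> r+3$ the $2$-cycles of $Y_u$ are spanned over $C$
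by products of two cycles of the form
$z_j(a,b) = b^{(j)} \otimes a - a^{(j)} \otimes b$.}

Let $u = t_j^2$. Then $Y_u = C \otimes_P \Kos^{\le 2}$, and $z_j(a,b)$ corresponds to
$d(a \wedge b)$. By (\ref{reg}), the $2$-cycles in question are boundaries in
$C \otimes_P \Kos$. Being of degree $\ge 4$, they are spanned over $C$ by the elements
$$
2x\,d(a \wedge b \wedge c) = d(a \wedge b)\,d(x \wedge c) + d(b \wedge c)\,d(x \wedge a)
+ d(c \wedge a)\,d(x \wedge b) .
$$

Let $u = t_it_j$, $i \ne j$. Then $Y_u = Y \otimes_P \Kos^{\le 1}$, where $Y$ is the complex
$L \otimes C \to C$. As in Step 1, a $2$-cycle $\xi$ of degree $> r+3$ is a boundary in
$Y \otimes_P \Kos$. So $\xi = d(\eta_1 + \eta_0)$, where
$\eta_1 \in (L \otimes C) \otimes \wedge^2(L)$ and $\eta_0 \in C \otimes \wedge^3(L)$. The map
$L \otimes C \to C$ is surjective in positive degrees, so after subtracting a boundary we may
assume $\eta_0 = 0$. As $\xi$ has no component in $C \otimes \wedge^2(L)$, we get
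$\eta_1 \in Z \otimes \wedge^2(L)$, where $Z$ is the kernel of $L \otimes C \to C$. In degrees
$> r+1$, this kernel is spanned over $C$ by the elements $d(a \wedge b)$, and the claim follows.

\smallskip
Finally, for $w = W(a,b)^{(j-1)}$, the image of $\widehat w$ in $X \otimes C[t]$ is a cycle, equal
to $z_j(a,b)$ plus cycles from the complexes $Y_u$ with $|u| = 2$. Hence the image of
$m \widehat w_1 \widehat w_2$ is a product as in Step 2, plus $2$-cycles from the complexes $Y_u$
with $|u| \ge 3$. By Step 1, in degrees $> r+4$ all $2$-cycles of the latter complexes are
boundaries.
\end{proof}

\begin{theorem}\label{criterion}
Let $L$ be a finite-dimensional Lie algebra, and $r$ the regularity of $C(L)$. Then
$I \cap R^+_{\le n} = V_n$ for any $n \ge r+4$. In particular, $E(L) = L \cap V_{r+4}$, and $L$ is
special if and only if $L \cap V_{r+4} = 0$.
\end{theorem}

\begin{proof}
Fix $n \ge r+4$ and put $V = V_n$. Let $V^\sharp$ be spanned by $V$ and by the elements
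$x^{(j)}f$ and $xf'$ of positive weight, where $f \in V$ is homogeneous. We will prove that
\begin{equation}\label{nofall}
V^\sharp \cap R^+_{\le n} = V .
\end{equation}

This implies that $V^\sharp$ is $(n+1)$-closed. Indeed, the last two operations in (\ref{ops})
raise the degree by $1$, so they have to be applied only to elements of $V$. As for the first
one, suppose $(x^{(j)}f)' = x^{(j+1)}f + x^{(j)}f'$ has positive weight. Then either $j=0$, or
$f' \in V$, and in both cases the two summands lie in $V^\sharp$. If $(xf')'$ has positive weight,
then $f' \in V$, and we are in the previous case. Thus $V_{n+1} \subseteq V^\sharp$ and
$V_{n+1} \cap R^+_{\le n} = V_n$ for all $n \ge r+4$. By Lemma \ref{closed}, this gives the
theorem.

Denote by $XV$ the span of the elements $x^{(j)}f$ of positive weight with $j \ge 1$, $f \in V$.

\smallskip
\textit{Step 1. Modulo $V + XV$, the space $V^\sharp$ is spanned by elements
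$m\,g(a,b)^{(i)}$ and $m\,\omega$ of degree $n+1$, where $m \in P$, $\omega \in B$.}

If $f \in V$ has weight $\ge 2$, then $f' \in V$. So it suffices to consider the elements $xf$,
and the elements $xf'$ with $f$ of weight $1$. By Proposition \ref{pbw} and Lemma \ref{closed},
we may assume that $f$ is standard of degree $n$. Then $xf$ and $xf'$ are sums of terms
$p\,g(a,b)^{(i)}$ and $p\,\omega^{(i)}$ of degree $n+1$. If the monomial $p$ has a differentiated
factor, such a term lies in $XV$ by Lemma \ref{closed}. This is the case for all terms
$p\,\omega^{(i)}$ with $i \ge 1$, as they arise only from $f = x_1' \cdots x_{n-2}'\,\omega'$, or
from $f = q\,\omega$ of weight $1$.

\smallskip
\textit{Step 2. A homogeneous element $f \in V^\sharp$ of degree $\le n$ lies in $V + XV$.}

The weight of $f$ is $n+1-\ell$ for some $\ell \ge 1$, so the terms $m\,\omega$ do not occur.
Modulo $V$,
$$
f = \sum_i m_i\, g(a_i,b_i)^{(\ell-1)} + \sum_{x,\ j \ge 1} x^{(j)} f_{x,j} ,
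$$
where $m_i \in P$ have degree $n-1$, $x$ runs over a basis of $L$, and $f_{x,j} \in V$ are
homogeneous. The elements $f_{x,\ell}$ have weight $n$. Hence they lie in $P$, and, by
Proposition \ref{pbw}, in $(B)$. Collecting the monomials of degree $n+1$ with exactly one
differentiated factor, we get
$$
\sum_i m_i \big(a_i b_i^{(\ell)} - b_i a_i^{(\ell)}\big) + \sum_x x^{(\ell)} f_{x,\ell} = 0 .
$$
So $\xi = \sum_i (a_i \wedge b_i) \otimes m_i$ gives a $2$-cycle of degree $n+1$ in
$\Kos \otimes_P C$. By (\ref{reg}), $\xi$ is a sum of elements $(a \wedge b) \otimes m\omega$ and
$d(a \wedge b \wedge c \otimes m)$. Their contributions to $f$ are, respectively,
$$
m\omega\,\big(W(a,b)^{(\ell-1)} - [a,b]^{(\ell-1)}\big)
$$
and
$$
m\,\big(a\,g(b,c)^{(\ell-1)} + b\,g(c,a)^{(\ell-1)} + c\,g(a,b)^{(\ell-1)}\big) .
$$
The first one lies in $XV + V$ by Lemma \ref{closed}, applied to $\omega$. Differentiating
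(\ref{omega}) $\ell-1$ times, we see that the second one is congruent modulo $XV$ to
$-m\,\omega(a,b,c)^{(\ell-1)}$. This element has degree at most $n$, and lies in $V$ by the same
lemma.

\smallskip
\textit{Step 3. A homogeneous element $f \in XV$ of degree $\le n$ lies in $V$.}

Write $f = dF$, where $F \in X \otimes V$ is homogeneous. By Proposition \ref{pbw}, the component
of $F$ of degree $n+1$ lies in $X \otimes J$, and it is a cycle. We claim that each of the cycles
listed in Lemma \ref{syz}, of positive weight and degree $n+1$, is the leading part of some
$G \in X \otimes V$ with $dG \in V$.

For a cycle $d(y \otimes \bar v)$, where $y \in \wedge^2(X)$ and $\bar v \in J$, Lemmata
\ref{span} and \ref{closed} provide $v \in V$ with the leading part $\bar v$. Take
$G = d(y \otimes v)$, so $dG = 0$. For a cycle (\ref{trivial}), write $w_i = g_i + e_i$, where
$g_i$ and $e_i$ are the corresponding derivatives of $g(a,b)$ and $[a,b]$. Take
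$G = m(g_1 \widehat w_2 - g_2 \widehat w_1)$. By Lemma \ref{closed}, $G \in X \otimes V$ and
$dG = m(g_1e_2 - g_2e_1) \in V$.

Subtracting such elements from $F$, we may assume that $F$ has degree $\le n$. Then $dF \in V$,
as $V$ is $n$-closed. This proves (\ref{nofall}).
\end{proof}

\begin{corollary}
Over a computable field of characteristic zero, there is an algorithm which, given the
multiplication table of a finite-dimensional Lie algebra $L$, computes $E(L)$. In particular, it
decides whether $L$ is special, or, equivalently, embeds into a Novikov algebra.
\end{corollary}

\begin{proof}
Compute a minimal free resolution of $C$ over $P$, and hence $r$, by means of Gr\"obner bases.
Then compute $L \cap V_{r+4}$.
\end{proof}

The proof of Theorem \ref{criterion} follows the classical pattern of Macaulay and Buchberger:
relations between leading parts are lifted to relations between the elements themselves. Here
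both the variables and the generators of the ideal are infinite in number, and the finiteness
comes from the algebra $C$. Note that no identities were assumed on $L$.

\section{Lie algebras of arbitrary dimension}\label{arbitrary}

Lemma \ref{local} says that elements of $E(L)$ are torsion elements of $C(L)$. We show now that
the commutant acts on such elements nilpotently.

\begin{lemma}\label{uniform}
For any Lie algebra $L$ and any $f \in E(L)$, there is $M$ such that $L^M f = 0$ in $C(L)$.
\end{lemma}

\begin{proof}
Let $\widetilde L$ be the free product of $L$ and a $1$-dimensional algebra $Ky$. Then
$f \in E(\widetilde L)$, so $y^Mf = 0$ in $C(\widetilde L)$ for some $M$ by Lemma \ref{local}.
Specializing $y$, we get $x^Mf = 0$ in $C(L)$ for all $x \in L$. It remains to linearize.
\end{proof}

Let $L \in \var(W_1)$. In an algebra of differential polynomials with sufficiently many
indeterminates, let $F$ be the Lie algebra generated by the indeterminates under the bracket
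(\ref{bracket}). Every Lie relation between the indeterminates is an identity of $W_1$, so
$L = F/\mathfrak n$ for an ideal $\mathfrak n$. Let $F^k$ be the span of associative products of
$k$ elements of $F$, and put
$$
Q_k = F^k / \mathfrak n F^{k-1}, \qquad k \ge 1 .
$$
Then $Q_1 = L$. The product being a commutative $2$-cocycle, $K \oplus \bigoplus_{k \ge 1} Q_k$ is a
quotient of $C(L)$. The adjoint action of $F$ extends to $F^k$ by the Leibniz rule:
$$
x \bullet f = xf' - kx'f .
$$
This makes $Q_k$ a module over $L$, and hence over the universal enveloping algebra $U(L)$.

Multiplication by elements of $L$ maps $Q_k$ to $Q_{k+1}$. There are also operators in the
opposite direction. Define elements of the universal enveloping algebra by
\begin{align*}
\sigma(a,b,x) &= [a,b]\,x + [b,x]\,a + [x,a]\,b , \\
\rho_k(a,b,x) &= [a,b]\,x + (k+1)[[a,b],x] - \tfrac{k+1}{k}\,\sigma(a,b,x) , \\
\tau_k(a,b,x) &= [a,b]\,x + k\,[[a,b],x] - \tfrac{k+1}{k+2}\,\sigma(a,b,x) .
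\end{align*}

\begin{lemma}\label{down}
For any $a,b \in L$ and $k \ge 1$, there is a linear map $\Phi_{a,b}: Q_{k+1} \to Q_k$ such that
$$
\Phi_{a,b}(xf) = \rho_k(a,b,x) \bullet f, \qquad
x\,\Phi_{a,b}(h) = \tau_k(a,b,x) \bullet h
$$
for any $x \in L$, $f \in Q_k$, $h \in Q_{k+1}$.
\end{lemma}

\begin{proof}
Lift $a,b,x$ to $F$, put $c = [a,b]$, and for a differential polynomial $h$ define
$$
\Phi_{a,b}(h) = ch'' - (2k+1)c'h' + k(k+1)c''h + (k+1)^2(a'b'' - a''b')h .
$$
Let $w$ be the Wronskian determinant of $a,b,x$. For $f \in F^k$ and $h \in F^{k+1}$, we have
\begin{align*}
\sigma(a,b,x) \bullet f &= -k(k+1)\,wf , \\
\Phi_{a,b}(xf) &= c \bullet (x \bullet f) + (k+1)[c,x] \bullet f + (k+1)^2 wf , \\
x\,\Phi_{a,b}(h) &= c \bullet (x \bullet h) + k\,[c,x] \bullet h + (k+1)^2 wh .
\end{align*}
To check these multilinear equalities, replace differentiation of $a$, $b$, $x$, and of $f$ or $h$,
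by commuting variables $\alpha$, $\beta$, $\gamma$, $\mu$, and put $\lambda = \alpha + \beta$. Then
$w$ becomes $(\beta-\alpha)(\gamma-\alpha)(\gamma-\beta)$. The first equality says that the cyclic
sum of $(\beta-\alpha)(\mu-k\gamma)(\mu+\gamma-k\alpha-k\beta)$ is $-k(k+1)$ times this product.
In the other two, both sides become
$$
(\beta-\alpha)\Big((\nu-k\lambda)\big(\nu-(k+1)\lambda\big) + (k+1)^2\alpha\beta\Big) ,
$$
where $\nu = \gamma+\mu$ and $\nu = \mu$, respectively.

Eliminating $w$ by the first equality, taken for $k$ and for $k+1$, we get the required formulas
on the level of $F^k$ and $F^{k+1}$. The formula for $\Phi_{a,b}(xf)$ shows that $\Phi_{a,b}$ maps
$F^{k+1}$ to $F^k$. Taken for $x \in \mathfrak n$, it shows that $\Phi_{a,b}$ maps
$\mathfrak n F^k$ to $\mathfrak n F^{k-1}$.
\end{proof}

\begin{theorem}\label{hyper}
Let $L \in \var(W_1)$. Then every element of $E(L)$ belongs to a finite term of the upper central
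series of $[L,L]$.
\end{theorem}

\begin{proof}
Let $\mathfrak c$ be the ideal of $U(L)$ generated by $[L,L]$, and $\mathfrak a_k$ the ideal
generated by all $\rho_k(a,b,x)$. The cyclic sum of $\rho_k(a,b,x)$ is
$-\frac{2k+3}{k}\,\sigma(a,b,x)$. Hence $\sigma(a,b,x) \in \mathfrak a_k$, and
$$
cx + (k+1)[c,x] \in \mathfrak a_k, \qquad c \in [L,L], \ x \in L .
$$
Take here $x \in [L,L]$, and subtract the same inclusion with $c$ and $x$ interchanged. We get
$(2k+3)[c,x] \in \mathfrak a_k$, and then $cx \in \mathfrak a_k$. Thus
$\mathfrak c^2 \subseteq \mathfrak a_k$.

Put $T(k,M) = \{f \in Q_k \mid L^Mf = 0\}$. We show by induction on $M$ that some power of
$\mathfrak c$ annihilates $T(k,M)$ for all $k$. For $M=0$ these spaces are zero. Suppose
$\mathfrak c^N$ annihilates $T(k+1,M-1)$, and let $f \in T(k,M)$. For elements
$\rho^{i} = \rho_k(a_i,b_i,x_i)$ and maps $\Phi_i = \Phi_{a_i,b_i}$, $0 \le i \le N$, Lemma
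\ref{down} gives
$$
(\rho^{0} \cdots \rho^{N}) \bullet f =
\Phi_0\,(x_0\Phi_1)(x_1\Phi_2) \cdots (x_{N-1}\Phi_N)\,(x_Nf) .
$$
Here $x_Nf \in T(k+1,M-1)$, and each of the $N$ operators $x_{i-1}\Phi_i$ acts on $Q_{k+1}$ as
the element $\tau_k(a_i,b_i,x_{i-1}) \in \mathfrak c$. So the right-hand side vanishes. The span
of the elements $\rho_k(a,b,x)$ is invariant under the adjoint action, so the products
$\rho^{0} \cdots \rho^{N}$ generate $\mathfrak a_k^{N+1}$ as a left ideal. Consequently,
$\mathfrak c^{2N+2} \bullet f = 0$.

By Lemma \ref{uniform}, any element of $E(L) \subseteq [L,L]$ lies in some $T(1,M)$, and the
assertion follows.
\end{proof}

\begin{corollary}\label{centerless}
Let $L \in \var(W_1)$. If $[L,L]$ has trivial center, then $L$ is special. In general, the
quotient of $L$ by the hypercenter of $[L,L]$ is special.
\end{corollary}

\begin{proof}
The first statement is immediate. The hypercenter $H$ of $[L,L]$, i.e., the last term of its
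transfinite upper central series, is an ideal of $L$, and the commutant $[L,L]/H$ of $L/H$ has
trivial center.
\end{proof}

The center of $[L,L]$ is an abelian ideal of $L$. So, within $\var(W_1)$, this extends the theorem
of \cite{pr} on semiprime algebras: instead of all abelian ideals, a single one is required to
vanish. The passage back and forth between $Q_k$ and $Q_{k+1}$ imitates the use of translation
functors in localization theory \cite{bb}.

\section{Antiderivations and non-special algebras}\label{anti}

An algebra with a product $\circ$ is called \textit{anti-pre-Lie} if its commutator is a Lie bracket,
and $a \bullet m = -\,a \circ m$ is a representation of the resulting Lie algebra \cite{lb}. Bai,
Dotsenko, Liu and Wang proved that these Lie algebras satisfy the standard identity of degree
$5$, and asked which Lie algebras arise in this way (\cite[Introduction]{bdlw}).

Each of the following Lie algebras, and hence each of their subalgebras, has an injective
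antiderivation:
\begin{enumerate}
\item a differential algebra with the bracket (\ref{bracket}): take the identity map and the
action $a \bullet m = am' + 2a'm$;
\item the commutator algebra of an anti-pre-Lie algebra: take the identity map again;
\item a Lie algebra with a nondegenerate commutative $2$-cocycle $\varphi$: take the map
$a \mapsto \varphi(a,\cdot\,)$ to the coadjoint module (\cite[Proposition 1.1]{dz}).
\end{enumerate}

The argument of \cite[Lemma 2.1]{dz}, which goes back to Filippov \cite{filippov}, rests on the
fact that every antiderivation annihilates the values of the standard identity. We find other
elements which it is forced to annihilate.

\begin{lemma}\label{eigen}
Let $D$ be an antiderivation of $L$, and $h,p,q \in L$ be such that $[h,p] = \alpha p$,
$[h,q] = \alpha q$, $\alpha \in K$. Then
$$
(h+\alpha) \bullet D([p,q]) = 0, \qquad h(h+\alpha) \bullet D([p,[p,q]]) = 0 .
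$$
\end{lemma}

\begin{proof}
We omit the sign of the action. If $[h,u] = \lambda u$, the definition of antiderivation gives
\begin{equation}\label{dh}
u\,D(h) = (h+\lambda)\,D(u) .
\end{equation}
Put $z = [p,q]$, so $D(z) = qD(p) - pD(q)$. Since $hp = p(h+\alpha)$ and $hq = q(h+\alpha)$, we
get from (\ref{dh})
$$
hD(z) = (qp - pq)D(h) = -zD(h) = -(h+2\alpha)D(z) .
$$
Thus $(h+\alpha)D(z) = 0$ and $zD(h) = \alpha D(z)$.

Put $\zeta = [p,z]$. Then $D(\zeta) = m_1 - m_2$, where $m_1 = zD(p)$, $m_2 = pD(z)$. We have
$hm_2 = p(h+\alpha)D(z) = 0$, and
\begin{align*}
hm_1 &= z(h+2\alpha)D(p) = (pz - \zeta)D(h) + \alpha m_1 \\
     &= \alpha m_2 - (h+3\alpha)(m_1 - m_2) + \alpha m_1 .
\end{align*}
Hence $(h+\alpha)m_1 = 2\alpha m_2$, and $h(h+\alpha)$ annihilates both $m_1$ and $m_2$.
\end{proof}

Fix $k \ge 1$ and a vector space $V$ with a basis $x_1, y_1, \dots, x_k, y_k$. Let
$N_1 = V \oplus \wedge^2(V)$ be the free $2$-step nilpotent Lie algebra on $V$. Let $N_2$ be the
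algebra with a basis $p,q,z,\zeta$ and the nonzero products $[p,q] = z$, $[p,z] = \zeta$. Put
$$
\widetilde L_k = Kh \ltimes (N_1 \oplus N_2) ,
$$
where the derivation $\ad h$ multiplies $V$ by $3$, and $p,q$ by $2$.

\begin{lemma}\label{model}
The algebra $\widetilde L_k$ is special.
\end{lemma}

\begin{proof}
Let $\Theta$ be the quotient of the Weyl algebra $K[s]\langle\partial\rangle$ by the left ideal
generated by $s\partial$. Let $\theta \in \Theta$ be the class of $1$, and $\delta = \theta'$, the
prime denoting the action of $\partial$. Then $s\delta = 0$, and $\theta, \delta, \delta'$ are
linearly independent (they model the Heaviside function and its derivatives). For a commutative
unital algebra $\Gamma$, consider the differential algebra $\Gamma \otimes (K[s] \oplus \Theta)$
in which $\Gamma' = 0$ and $\Theta^2 = 0$. For $\gamma \in \Gamma$ and
$m \in \Gamma \otimes \Theta$, we have
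$$
[-s,\gamma] = \gamma, \qquad [-s,\gamma\theta] = \gamma\theta, \qquad [\gamma,m] = \gamma m' ,
$$
and both $\Gamma$ and $\Gamma \otimes \Theta$ are abelian.

For $\Gamma = K[\varepsilon]/(\varepsilon^3)$, sending $h,p,q,z,\zeta$ to
$-2s, \varepsilon, \theta, \varepsilon\delta, \varepsilon^2\delta'$, we get an embedding of
$Kh \ltimes N_2$. Next, take $\Gamma = (K \oplus V) \otimes (K \oplus V)$ with $V^2 = 0$, and write
$v_1 = v \otimes 1$, $v_2 = 1 \otimes v$. Then
$$
h \mapsto -3s, \qquad v \mapsto v_1 + v_2\theta, \qquad
u \wedge v \mapsto (u_1v_2 - v_1u_2)\,\delta
$$
is an embedding of $Kh \ltimes N_1$. So $\widetilde L_k$ embeds into the direct product of these
two differential algebras.
\end{proof}

Both $\Omega = \sum_i [x_i,y_i]$ and $\zeta$ are central in $N_1 \oplus N_2$, and $\ad h$
multiplies both by $6$. So we may form the quotient
$$
L_k = \widetilde L_k / K(\Omega - \zeta) .
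$$
The algebra $L_1$ is $7$-dimensional. It has a basis $h,x,y,p,q,z,\zeta$ of eigenvectors of
$\ad h$, with the eigenvalues $0,3,3,2,2,4,6$, and its remaining nonzero products are
$$
[p,q] = z, \qquad [x,y] = [p,z] = \zeta .
$$

\begin{theorem}\label{examples}
The algebra $L_k$ belongs to $\var(W_1)$, has trivial center, and has no injective
antiderivations. Every subalgebra of $L_k$ generated by fewer than $2k$ elements is special.
\end{theorem}

\begin{proof}
By Lemma \ref{model}, $L_k$ is a quotient of a special algebra, so $L_k \in \var(W_1)$. The
centralizer of $h$ is $Kh$, so the center is trivial. Let $D$ be an antiderivation. Applying Lemma
\ref{eigen} to the two expressions $\zeta = \sum_i [x_i,y_i] = [p,[p,q]]$, we see that $D(\zeta)$
is annihilated by $h+3$ and by $h(h+2)$. These polynomials are coprime, so $D(\zeta) = 0$, while
$\zeta \ne 0$ in $L_k$.

Fewer than $2k$ elements of $L_k$ lie in the image of the subalgebra
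$Kh \oplus U \oplus \wedge^2(V) \oplus N_2$, for a proper subspace $U$ of $V$. As $\Omega$ has rank
$2k$, it does not belong to $\wedge^2(U)$. Choose a hyperplane $H$ in $\wedge^2(V)$ which contains
$\wedge^2(U)$ and does not contain $\Omega$. Then $Kh \oplus U \oplus H \oplus N_2$ is a subalgebra
of the special algebra $\widetilde L_k$, and it is mapped isomorphically onto that image.
\end{proof}

\begin{corollary}\label{axioms}
None of the following classes can be defined, even within $\var(W_1)$, by quasi-identities (or any
universal sentences) in a bounded number of variables: special Lie algebras; subalgebras of
commutator algebras of anti-pre-Lie algebras; subalgebras of Lie algebras with a nondegenerate
commutative $2$-cocycle.
\end{corollary}

\begin{proof}
By Theorem \ref{examples}, none of these classes contains $L_k$. On the other hand, each of them
contains all special algebras. Indeed, a differential algebra $A$ is anti-pre-Lie with respect to
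$a \circ b = -ab' - 2a'b$, and the commutator of this product is (\ref{bracket}). Also, $A$ (which
we may assume to be unital) is a subalgebra of the differential algebra $A \oplus A^*$, where
$(A^*)^2 = 0$ and $f'(a) = -f(a')$ for $f \in A^*$. On the latter, $(u,v) \mapsto \chi(uv)$, where
$\chi(a+f) = f(1)$, is a nondegenerate commutative $2$-cocycle.

So a universal sentence in fewer than $2k$ variables which is valid in one of these classes is
valid in all special algebras, and hence, by Theorem \ref{examples}, in $L_k$.
\end{proof}

That special algebras do not form a variety is the result of \cite{dms} mentioned in the
Introduction. Corollary \ref{axioms} strengthens it in the same way as Sverchkov's theorem
\cite{sverchkov} strengthens the corresponding fact about special Jordan algebras. It also shows
that the standard identity of degree $5$, or even all identities of $W_1$, do not guarantee an
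embedding into an anti-pre-Lie algebra. Finally, $L_1$ has trivial center, and the center of
$[L_1,L_1]$ is the line $K\zeta$. Thus the commutant cannot be replaced by the whole algebra in
Theorem \ref{hyper} or in Corollary \ref{centerless}.

\end{document}
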